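\documentclass[11pt,a4paper]{amsart}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\q}{\mathfrak{q}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nota}[de]{Notation}
\newtheorem*{de*}{Definition}

\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}
\newtheorem{ex}[de]{Example}

\title[Higher real K-theories and Mahowald invariants]{Higher real K-theories and the Bredon--L\"offler conjecture}
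\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bredon--L\"offler conjecture predicts that the Mahowald invariant of a $2$-primary class in the $k^{th}$ stable stem, $k>0$, lies in stem at most $3k$. We prove this bound, up to an additive constant, for all the classes detected by a higher real K-theory $E_n^{hG}$ of any height, provided that $G$ does not contain the quaternion group. For the remaining groups we obtain $7k/2$, and the loss comes from height $2$ alone. The conjecture itself holds for all but finitely many of the classes detected by a given Morava K-theory with reality of height at least $2$. At odd primes the bound is $(p+1)k$, up to a constant.
\end{abstract}

\maketitle

\textbf{Conventions:} A prime $p$ is fixed, and $\pi_k$ is the $p$-primary part of the $k^{th}$ stable stem. Formal groups are commutative and one dimensional. The Lubin--Tate spectrum of a formal group $\Gamma$ of finite height over a perfect field $\kappa$ is denoted $E(\kappa,\Gamma)$. We write $\Gamma_n$ for the Honda formal group of height $n$ over $\F_{p^n}$, $\St_n$ for its group of automorphisms, and $E_n=E(\F_{p^n},\Gamma_n)$. Except in subsection \ref{sub:reality}, equivariant means Borel equivariant. The letter $\mu$ stands for a cyclic group of order $p$, and $\xi$ for its standard complex line. A class of $\pi_k$ is \emph{detected} by a spectrum $X$ under $S^0$ if its image in $\pi_kX$ is not zero.

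\section{Introduction}

Let $p=2$, and let $a:S^0\rightarrow S^{\alpha}$ be the Euler class of the sign representation of $\Z/2$. On the integral Morava K-theories with reality $K\R(n)$, the class $a$ is nilpotent. Ricka \cite{Ric14} uses this fact to pass from the equivariant Anderson self-duality of $K\R(n)$ to that of the fixed points $KO(n)=K\R(n)^{\Z/2}$. On the sphere, $a$ is not nilpotent: inverting it gives back the non-equivariant stable stems. The Mahowald invariant, or root invariant, $R(\theta)$ of a class $\theta\in\pi_k$ records how far $\theta$ can be divided by $a$. We write $|R(\theta)|$ for its stem.

Jones \cite{Jon85} proved that $|R(\theta)|\geq 2k$. In the other direction, the Bredon--L\"offler conjecture is equivalent, by Bruner and Greenlees \cite{BG95}, to the inequality
$$|R(\theta)|\leq 3k\qquad\text{for all nonzero }\theta\in\pi_k,\ k>0,$$
conjectured by Mahowald and Ravenel \cite{MR93}. It is an equality for $\eta$, $\eta^2$ and $\eta^3$. The evidence for it in the literature is computational, see \cite{MR93,BG95,Beh07}. Upper bounds are usually obtained by following $\theta$ through the Tate spectral sequence of a theory which detects it. This has been done with $ko$ in \cite{MR93}, with $tmf$ in \cite{Qui22}, and with Real bordism in \cite{Bal22}.

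The natural supply of such theories is given by the higher real K-theories $E_n^{hG}$, for $G$ a finite subgroup of $\St_n$. Their homotopy groups are unknown in general, so a direct computation is out of reach. The purpose of this paper is to bound the Mahowald invariant of every class that they detect, at all heights and for all groups. Here is the main result.

\begin{thm*}[\emph{Theorem \ref{thm:main}}]
Let $G$ be a finite subgroup of $\St_n$. There is a constant $C$ with the following properties, for all $k>0$ and all $\theta\in\pi_k$ detected by $E_n^{hG}$.
\begin{enumerate}
\item If $p=2$ and $G$ does not contain $Q_8$, then $|R(\theta)|\leq 3k+C$.
\item If $p=2$ and $G$ contains $Q_8$, then $|R(\theta)|\leq \frac72k+C$. Moreover $|R(\theta)|\leq 3k+C$ unless $\theta$ is detected by $E_2^{hQ_8}$.
\item If $p$ is odd, then $|R(\theta)|\leq (p+1)k+C$.
\end{enumerate}
\end{thm*}

The first case contains the spectra $E_n^{h\Z/2}$ and all the theories with cyclic symmetry that came out of the work of Hill, Hopkins and Ravenel \cite{HHR16}, such as $E_4^{hC_8}$. Theorem \ref{thm:slope} gives a finer bound on each periodic family. At $p=2$ its slope is at most $7/3$, except for one height for each $2$-group, and then the additive constant is eventually irrelevant. For instance:

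\begin{cor*}[\emph{Corollary \ref{cor:kon}}]
Let $p=2$ and $n\geq1$. There is a constant $C$ such that
$$|R(\theta)|\leq \frac{2^{n+1}-1}{2^n-1}\,k+C$$
for all $k>0$ and all $\theta\in\pi_k$ detected by $KO(n)$. If $n\geq2$, the Bredon--L\"offler conjecture holds for all but finitely many of these classes.
\end{cor*}

The slope is $|v_{n+1}|/|v_n|$, as the redshift conjecture of \cite{MR93} suggests. We do not prove the Bredon--L\"offler conjecture in full: our results say nothing about classes that no higher real K-theory detects, the constants depend on the theory and are not explicit, and we do not know whether $7/2$ can be lowered to $3$.

As in \cite{Ric14}, no differential is computed. For a finite $p$-group $H\subset\St_n$, we use three ingredients:
\begin{itemize}
\item a formal group over a discrete valuation ring, with an action of $H$, whose generic fiber has height $n$ and which has an $H$-fixed point $x$ of order $p$;
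\item an $H$-equivariant ring map from the Tate construction of a Lubin--Tate spectrum of larger height to a Lubin--Tate spectrum of height $n$, given by the Serre--Tate canonical lift of this formal group;
\item Krull's intersection theorem, which turns the absolute value of $x$ into a bound on the divisibility of $\theta$ by the Euler class.
\end{itemize}
That the Tate construction lowers the height goes back, for Johnson--Wilson theories, to Ando, Morava and Sadofsky \cite{AMS98}, and in the Real setting to Li, Lorman and Quigley \cite{LLQ22}. Splitting off the \'etale part of a $p$-divisible group is the mechanism of transchromatic character theory \cite{Sta13,Lur19}. Our map is an application of Lurie's spectral deformation theory \cite{Lur18}. When $H$ is cyclic, the formal groups we use are among Drinfeld's formal modules \cite{Dri74}.

\textbf{Organisation of the paper:}
Section \ref{sec:elements} recalls the Mahowald invariant and the finiteness properties of higher real K-theories. The formal groups are built in section \ref{sec:formal}, and the map out of the Tate construction in section \ref{sec:lift}. In section \ref{sec:bound} we first treat the classes which remain nonzero modulo a complex of type $n$. We then reduce the general case to this one, and conclude with Morava K-theories with reality.

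\tableofcontents

\section{Elements of equivariant chromatic homotopy theory}\label{sec:elements}

\subsection{The Mahowald invariant}

Let $P_{-N}$ be the stunted classifying spectrum of $\mu$, with one cell in each dimension $\geq -N$. Thus $P_{-2l}=(S^{-l\xi})_{h\mu}$. By the Segal conjecture for $\mu$ \cite{Lin80,AGM85}, the unit $S^0\rightarrow (S^0)^{t\mu}=\Sigma\,\mathrm{holim}_NP_{-N}$ is a $p$-adic equivalence.

\begin{de}[\cite{MR93}]
Let $\theta\in\pi_k$ be nonzero, and let $N$ be the least integer such that the image of $\theta$ in $\pi_{k-1}P_{-N}$ is nonzero. The \emph{Mahowald invariant} $R(\theta)$ is the coset of lifts of this image to the bottom cell. Its stem is $|R(\theta)|=k-1+N$.
\end{de}

At odd primes one usually works with the summand corresponding to $B\Sigma_p$, which gives the same stem.

\begin{lemma}\label{lemma:lift}
If $|R(\theta)|\geq k+2l$, then the image of $\theta$ in $\pi_k(S^0)^{t\mu}$ lifts to $\pi_k(S^{-l\xi})^{h\mu}$.
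\end{lemma}

\begin{proof}
The class $\theta$ vanishes in the last term of the cofibre sequence
$(S^{-l\xi})^{h\mu}\rightarrow (S^0)^{t\mu}\rightarrow\Sigma P_{-2l}$.
\end{proof}

\subsection{Finite subgroups of the stabilizer group}

By \cite{Hew95}, a nontrivial finite $p$-subgroup $H$ of $\St_n$ is cyclic, or else $p=2$, $n\equiv2\pmod 4$ and $H=Q_8$.

\begin{nota}\label{nota:B}
Let $B$ be the $\Q_p$-algebra spanned by $H$ in $\mathrm{End}(\Gamma_n)\otimes\Q$, and let $\Or_B$ be its maximal order. We fix a uniformizer $\Pi$, and denote by $e$ the ramification index and by $q=p^f$ the order of the residue field. There are two cases.
\begin{itemize}
\item If $H$ is cyclic of order $p^j$, then $\Or_B=\Z_p[\zeta_{p^j}]$, $\Pi=1-\zeta_{p^j}$, $e=(p-1)p^{j-1}$ and $f=1$.
\item If $H=Q_8$, then $\Or_B=W(\F_4)\oplus W(\F_4)\Pi$, with $\Pi^2=2$ and $\Pi b=\sigma(b)\Pi$, where $\sigma$ is the Frobenius. Here $e=f=2$.
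\end{itemize}
Put $m=n/e$. It is a positive integer, which is odd if $H=Q_8$. Being a $p$-group, $H$ is contained in $1+\Or_B\Pi$.
\end{nota}

\begin{de}\label{de:slope}
The \emph{slope} of $(n,H)$ is the rational number
$$c(n,H)=\frac{p^{m+1}-1}{p^m-1}\ \text{ if $H$ is cyclic},\qquad c(n,Q_8)=\frac{2^{m+2}-1}{2^{m+1}-2}.$$
\end{de}

\begin{lemma}\label{lemma:unique}
Suppose that $H\subset\St_n$ acts faithfully on a formal group $\Gamma$ of height $n$ over a separably closed field $\kappa$. Then $\Gamma$ is equivariantly isomorphic to the extension of scalars of $\Gamma_n$ along some embedding $\F_{p^n}\rightarrow\kappa$.
\end{lemma}

\begin{proof}
By Lazard's theorem we may take $\Gamma=\Gamma_n\otimes\kappa$. The algebra $B$ depends only on the abstract group $H$. By the Skolem--Noether theorem, the two actions are therefore conjugate under an element of $(\mathrm{End}(\Gamma_n)\otimes\Q)^{\times}$. Such an element is the product of an automorphism and of a power of the Frobenius isogeny. Conjugating by the latter amounts to changing the embedding of $\F_{p^n}$.
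\end{proof}

In particular, up to equivalence, $E_n^{hH}$ depends only on $n$ and on the abstract group $H$.

\subsection{Periodicity and finiteness}

Let $\kappa$ be a finite field, $E=E(\kappa,\Gamma)$, and let $H$ be a finite group of automorphisms of $\Gamma$. The following descent property is known, see \cite[Theorem 4.14 and section 5]{MM15} and \cite[section 4]{Mat16}.

\begin{pro}\label{pro:descent}
For every $H$-equivariant $E$-module $M$, the norm $M_{hH}\rightarrow M^{hH}$ is an equivalence. The homotopy fixed point spectral sequence of $M$ has a horizontal vanishing line at a finite page, and the line and the page do not depend on $M$.
\end{pro}

\begin{lemma}\label{lemma:finite}
Let $T$ be either $E$ or $E^{B\mu}$, with $H$ acting through $E$.
\begin{enumerate}
\item Let $L$ be an equivariant $T$-module whose underlying module is equivalent to $\Sigma^{2j}T$. For some $N\geq1$, the $N^{th}$ smash power of $L$ over $T$ is equivariantly equivalent to $\Sigma^{2jN}T$.
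\item The ring $\pi_*T^{hH}$ has a unit of positive even degree.
\item The ring $\pi_0T^{hH}$ is Noetherian. The modules $\pi_0T$ and $\pi_iT^{hH}$ are finitely generated over it.
\item If $F$ is a finite spectrum whose type is the height of $\Gamma$, the groups $\pi_i(E^{hH}\wedge F)$ are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The product of the conjugates of a generator of $\pi_{2j}L$ is an invariant generator $\ell$ of the $|H|^{th}$ power of $L$. In positive filtration the spectral sequence is killed by $|H|$. By the Leibniz rule, if $\ell$ survives to some page, then $\ell^{|H|}$ survives to the next. By Proposition \ref{pro:descent}, a power of $\ell$ is a permanent cycle. It gives the equivalence.

(2) Apply (1) to $L=T$, whose underlying module is equivalent to $\Sigma^2T$.

(3) The ring $\pi_0T$ is complete, local and Noetherian, with finite residue field. By the argument of (1), powers of the norms of generators of its maximal ideal lift to elements $y_1,\dots,y_s$ of $\pi_0T^{hH}$. The spectrum $T^{hH}$ is complete with respect to $(p,y_1,\dots,y_s)$. So its spectral sequence is one of modules over $\Z_p[[y_1,\dots,y_s]]$, and $\pi_0T$ is finite over this ring. Each $E_2^{s,t}$ is thus finitely generated, and we conclude by the vanishing line.

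(4) Each $E_2^{s,t}$ is finite, and we use the vanishing line again.
\end{proof}

We also need generalized Moore spectra. A generalized Moore spectrum $F$ of type $r$ is a finite spectrum under $S^0$ with $BP_*F=BP_*/(p^{i_0},v_1^{i_1},\dots,v_{r-1}^{i_{r-1}})$.

\begin{lemma}\label{lemma:moore}
Let $Y$ be a $p$-local spectrum which is acyclic for the telescopes $T(0),\dots,T(r-1)$. Every map $S^0\rightarrow Y$ factors through a generalized Moore spectrum of type $r$.
\end{lemma}

\begin{proof}
By \cite[Proposition 7.10]{HSt99}, $Y\cong\mathrm{hocolim}_j\,DF_j\wedge Y$ for a tower of such spectra $F_j$. The map lifts to a finite stage.
\end{proof}

\section{Formal groups with a fixed torsion point}\label{sec:formal}

In this section and the next, $H$ is a nontrivial finite $p$-subgroup of $\St_n$, and we use Notation \ref{nota:B}.

\subsection{A family of formal $\Or_B$-modules}

\begin{lemma}\label{lemma:cartier}
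There is a formal group law $\G_t$ over $\F_q[[t]]$, with an action of the ring $\Or_B$, such that
$$[\Pi](z)=tz^{p^m}+_{\G_t}z^{p^{m+f}}.$$
\end{lemma}

\begin{proof}
We use Cartier theory \cite{Zin84}. Let $\Lambda=\F_q[t^{1/p^{\infty}}]$, and consider the ring of skew power series
$$\D=\big(W(\Lambda)\otimes_{\Z_p}\Z_p[\Pi]\big)[[V]],$$
in which $\Pi$ is central and $bV=V\sigma(b)$ for $b\in W(\Lambda)$. Put
$$M=\D\big/\D\,(\Pi-V^m[t]-V^{m+f}),$$
and let $\gamma\in M$ be the class of $1$. Modulo $V$ the relation is $\Pi$, which is a non-zero-divisor with quotient $\Lambda$. Hence $M$ is $V$-adically complete, $V$ is injective on $M$, and $M/VM$ is free over $\Lambda$ on $\gamma$. Since $pM\subset\Pi M\subset VM$, we can set $F=V^{-1}p$. This makes $M$ a reduced Cartier module. It defines a formal group over $\Lambda$ with coordinate $\gamma$, on which $\Z_p[\Pi]$ acts. The relation is the required formula for $[\Pi]$.

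If $H$ is cyclic, then $\Or_B=\Z_p[\Pi]$. If $H=Q_8$, grade $\D$ modulo $2$ by declaring $V$ and $\Pi$ odd. As $m$ and $m+2$ are odd, the relation is homogeneous, and $M=M_0\oplus M_1$. Let $b\in W(\F_4)$ act on $M_i$ as multiplication by $\sigma^i(b)$. This commutes with $V$, $F$ and $W(\Lambda)$, and it satisfies $\Pi b=\sigma(b)\Pi$. So $\Or_B$ acts in this case too.

Finally, expand $p$ as a power series in $\Pi$ with Teichm\"uller coefficients, and use the relation repeatedly. This writes $F\gamma$ as a convergent sum of terms $V^i[b]\gamma$ with $b\in\F_p[t]$. The images of $\gamma$ under $\Pi$ and under the Teichm\"uller elements of $\Or_B$ have the same form, with $b\in\F_q[t]$. Therefore the group law and its endomorphisms have coefficients in $\F_q[t]$.
\end{proof}

\subsection{The size of a fixed point}

Let $\Or$ be a complete discrete valuation ring of characteristic $p$, with absolute value $|-|$. Let $\G$ be a formal group over $\Or$ whose generic fiber has height $n$. In a coordinate $z$, we have $[p](z)=vz^{p^n}+\cdots$ with $v\neq0$.

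\begin{de}
Put $\|\G\|=|v|^{1/(p^n-1)}$. For a point $x\in\G(\Or)$, put $|x|=|z(x)|$. Neither number depends on the coordinate.
\end{de}

\begin{pro}\label{pro:point}
There are a complete discrete valuation ring $\Or$ of characteristic $p$ with finite residue field, a formal group $\G$ over $\Or$ with an action of $H$, and a point $x\in\G(\Or)$ of order $p$, such that:
\begin{enumerate}
\item the generic fiber has height $n$, the special fiber has finite height, and $H$ acts faithfully on both;
\item $x$ is fixed by $H$;
\item $\|\G\|=|x|^{\,c(n,H)-1}$.
\end{enumerate}
\end{pro}

\begin{proof}
We start from $\G_t$. Since $p$ is a unit multiple of $\Pi^e$, the generic fiber has height $em=n$, and the special fiber has height $e(m+f)$. The ring $\Or_B$ acts faithfully on both. The leading coefficient of $[\Pi]^{e}$ is $t^{1+p^m+\cdots+p^{m(e-1)}}$, so that
$$\|\G_t\|=|t|^{1/(p^m-1)}.$$

Write $[\Pi](z)=g(z^{p^m})$. We have $g(y)\equiv y^q$ modulo $t$, and $g'(0)=t$. Up to a unit, $g(y)/y$ is thus an Eisenstein polynomial of degree $q-1$. So $[\Pi]$ has $q-1$ nonzero roots, and they have a common absolute value $\rho$, given by $\rho^{p^m(q-1)}=|t|$. Let $\Or$ be the ring of integers in a finite extension of $\F_q((t))$ containing them. These points have order $p$. They are fixed by $H$, because $H\subset1+\Or_B\Pi$. We have found
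$$\|\G_t\|=\rho^{\,p^m(q-1)/(p^m-1)}.$$

If $H$ is cyclic, then $q=p$ and the exponent is $c(n,H)-1$. We take $\G=\G_t$, and for $x$ any of these points.

If $H=Q_8$, there are three such points $x_1,x_2,x_3$, with $x_1+_{\G_t}x_2=x_3$. Let $\G$ be the quotient of $\G_t$ by $\{0,x_1\}$, with isogeny $\phi(z)=z\,(z+_{\G_t}x_1)$ as in \cite{Lub67}. The action of $H$ descends to $\G$. On the generic fibers $\phi$ is an isomorphism of formal groups, and on the special fibers it is the Frobenius. This gives (1). The point $x=\phi(x_2)$ is fixed and has order $2$, and $|x|=|x_2x_3|=\rho^2$. Comparing the leading terms in $[2]\circ\phi=\phi\circ[2]$ gives $\|\G\|=\|\G_t\|/\rho$. Hence $\|\G\|=|x|^s$, where
$$s=\frac12\left(\frac{3\cdot2^m}{2^m-1}-1\right)=\frac{2^{m+1}+1}{2^{m+1}-2}=c(n,Q_8)-1.\qedhere$$
\end{proof}

\section{The canonical lift and the Tate construction}\label{sec:lift}

\subsection{Spectral deformation rings}

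We recall what we need from \cite{Lur18}. Let $R_0$ be a Noetherian $\F_p$-algebra with finite Frobenius, and let $\G_0$ be a $p$-divisible group over $R_0$. Assume that $\G_0$ is \emph{nonstationary}, which means that its Kodaira--Spencer map is injective at every point.

Let $A$ be a complete adic $E_\infty$-ring. A \emph{$\G_0$-tagging} of a $p$-divisible group over $A$ consists of a finitely generated ideal of definition $I\subset\pi_0A$, a map $R_0\rightarrow\pi_0A/I$, and an identification of the two resulting groups over $\pi_0A/I$. Taggings are taken up to enlarging $I$.

\begin{thm}[Lurie]\label{thm:lurie}
\begin{enumerate}
\item There is a complete adic Noetherian $E_\infty$-ring $R^{un}$, of which $R_0$ is the quotient by an ideal of definition, with the following property. Continuous maps $R^{un}\rightarrow A$ classify the $\G_0$-tagged $p$-divisible groups over $A$.
\item There is an $R^{un}$-algebra $R^{or}$ which classifies the orientations of the identity component of the universal group. If $R_0$ is a perfect field and $\G_0$ is connected of dimension one, then $R^{or}$ is the Lubin--Tate spectrum.
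\item A Lubin--Tate spectrum $E$ carries the Quillen $p$-divisible group $\G_E^{\mathcal{Q}}$. Its $p$-torsion is $\mathrm{Spec}\,E^{B\mu}$, and its identity component is canonically oriented. It is the universal group of (2).
\end{enumerate}
\end{thm}

These statements are \cite[Theorem 3.1.15]{Lur18}, \cite[sections 4.3, 6.0 and 6.4]{Lur18} and \cite[section 4.6]{Lur18} respectively. The next lemma allows us to use the universal property of a Lubin--Tate spectrum away from its closed point.

\begin{lemma}\label{lemma:generic}
Let $Q=E(\kappa,\Gamma')$ with $\kappa$ finite. Let $R_0=\pi_0Q/p$, and let $\G_0$ be the $p$-divisible group of the universal deformation over $R_0$. Then $\G_0$ is nonstationary, and the ring $R^{or}$ attached to $(R_0,\G_0)$ is canonically equivalent to $Q$.
\end{lemma}

\begin{proof}
The ring $R_0$ is a power series ring over $\kappa$, so $\Omega_{R_0}$ is finite free. The Kodaira--Spencer map is a map of finite free modules which is bijective at the closed point, hence everywhere. So $\G_0$ is nonstationary.

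The ring $\pi_0R^{un}$ is Noetherian and complete along the kernel of its surjection onto the complete local ring $R_0$. It is therefore complete local. Give it the topology of its maximal ideal. The continuous maps to $A$ then classify the tagged groups for which $R_0\rightarrow\pi_0A/I$ sends the maximal ideal to nilpotent elements. After enlarging $I$, such a tagging factors through $\kappa$, so it is the same thing as a $\Gamma'$-tagging. Thus $R^{un}$, with its universal group, is also the spectral deformation ring of $(\kappa,\Gamma')$. Now apply Theorem \ref{thm:lurie}(2).
\end{proof}

\subsection{The equivariant map}

\begin{nota}\label{nota:Q}
Let $(\Or,\G,x)$ be as in Proposition \ref{pro:point}. Let $\Gamma'$ be the special fiber of $\G$, defined over the residue field $\kappa$. Put
$$Q=E(\kappa,\Gamma'),\qquad T=Q^{B\mu}.$$
The group $H$ acts on $Q$, and so on $T$. The ring $\pi_0T=\pi_0Q[[z]]/[p](z)$ classifies the deformations of $\Gamma'$ with a point killed by $p$. Hence $(\G,x)$ defines an $H$-invariant map $\psi:\pi_0T\rightarrow\Or$.

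Let $K$ be an algebraic closure of the fraction field of $\Or$, with its absolute value. Let $E_K$ be the Lubin--Tate spectrum of the formal group $\G\otimes K$. It has height $n$, and $H$ acts on it.
\end{nota}

\begin{pro}\label{pro:map}
There is an $H$-equivariant map of $E_\infty$-rings $\Psi:T\rightarrow E_K$ such that the composite $\pi_0T\rightarrow\pi_0E_K\rightarrow K$ is $\psi$. It factors equivariantly through $Q^{t\mu}$.
\end{pro}

\begin{proof}
Let $(R_0,\G_0)$ be as in Lemma \ref{lemma:generic}, and let $\G_K$ be the extension of $\G_0$ along $\psi:R_0\rightarrow K$. As $K$ is perfect, this $p$-divisible group splits canonically as $\G_K^{\circ}\times\G_K^{\text{\'et}}$. The connected factor is the group of $\G\otimes K$, and the \'etale factor is constant. Consider the $p$-divisible group
$$\G^{can}=\G^{\mathcal{Q}}_{E_K}\times\G_K^{\text{\'et}}$$
over $E_K$. Its reduction to $K$ is $\G_K$, so $\psi$ provides it with a $\G_0$-tagging. Its identity component is that of the Quillen group, so it is oriented. By Theorem \ref{thm:lurie} and Lemma \ref{lemma:generic}, it is classified by a map of $E_\infty$-rings $Q\rightarrow E_K$ which lifts $\psi$.

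By Theorem \ref{thm:lurie}(3), $\mathrm{Spec}(T\wedge_QE_K)$ is the $p$-torsion of $\G^{can}$. The point $x$ is a $p$-torsion point of $\G_K^{\text{\'et}}$. The section $(0,x)$ of $\G^{can}$ then defines $\Psi$.

Every step is functorial in the data $(R_0,\G_0,\psi,x)$. These data form an object of an ordinary groupoid, and $H$ acts on this object. So $\Psi$ is equivariant.

Finally, $Q^{t\mu}=T[z^{-1}]$. Since $x\neq0$, the element $\Psi(z)$ has nonzero residue, and is a unit.
\end{proof}

\begin{lemma}\label{lemma:split}
There is an $H$-equivariant ring map $E_n\rightarrow E_K$ which has an equivariant retraction.
\end{lemma}

\begin{proof}
The map is provided by Lemma \ref{lemma:unique}. It is the $K(n)$-localization of the extension of scalars along the map of spherical Witt vectors induced by $\F_{p^n}\rightarrow K$. The target of this last map is the $p$-completion of a free module over its source, with the unit as a basis element. Projecting onto that element gives the retraction.
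\end{proof}

\section{The Mahowald invariants of detected classes are bounded}\label{sec:bound}

\subsection{Periodic families}

\begin{thm}\label{thm:slope}
Let $H$ be a nontrivial finite $p$-subgroup of $\St_n$, and let $F$ be a finite spectrum of type $n$ under $S^0$. There is a constant $C$ such that
$$|R(\theta)|\leq c(n,H)\,k+C$$
for all $k>0$ and all $\theta\in\pi_k$ detected by $E_n^{hH}\wedge F$.
\end{thm}

\begin{proof}
We use Notation \ref{nota:Q}, and write $c(n,H)-1=A/A'$ with $A$ and $A'$ positive integers.

\emph{Periodicity classes.} Let $T_l=(Q\wedge S^{-l\xi})^{h\mu}$. It is an equivariant $T$-module, and it is the $l^{th}$ smash power of $T_1$ over $T$. Non-equivariantly, $T_1\cong\Sigma^{-2}T$, and the map $T_1\rightarrow T$ is multiplication by the Euler class of $\xi$. By Lemma \ref{lemma:finite}, there is an even integer $P>0$ for which we have units
$$\Delta\in\pi_PE_n^{hH},\qquad\Delta'\in\pi_PQ^{hH},$$
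and an equivariant equivalence $T_{P/2}\cong\Sigma^{-P}T$. The map $T_{P/2}\rightarrow T$ is then multiplication by a class $\tau\in\pi_{-P}T^{hH}$, and the map $T_{lP/2}\rightarrow T$ is multiplication by $\tau^l$.

\emph{Absolute values.} Let $S=\pi_0E_K^{hH}$. An element of $S$ is a unit if and only if its residue in $K$ is nonzero. We denote by $|s|$ the absolute value of the residue of $s\in S$. Using $\Psi$ and Lemma \ref{lemma:split}, define two elements of $S$:
$$\delta=\tau\Delta',\qquad\omega=\Delta'/\Delta.$$

Choose a coordinate $z$ on the formal group of $Q$, and let $u'\in\pi_2Q$ be the associated unit. The Euler class of $\xi$ is $z/u'$. Up to units of $\pi_0T$, the class $\Delta'$ is $u'^{P/2}$ and $\tau$ is $(z/u')^{P/2}$. The units of $\pi_0T$ are sent by $\psi$ to units of $\Or$. Hence $|\delta|=|x|^{P/2}<1$.

Next let $u\in\pi_2E_n$ be a unit, and let $v\in\Or$ be the coefficient of $z^{p^n}$ in the $p$-series of $\G$. In the graded residue field of $E_K$, the class $v_n$ is a multiple of $u^{p^n-1}$ by a root of unity, and it is also $v\,u'^{p^n-1}$. So the residue of $u'/u$ has absolute value $\|\G\|^{-1}$, and $|\omega|=\|\G\|^{-P/2}$. By Proposition \ref{pro:point}(3), the element
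$$\beta=\delta^{A}\omega^{A'}$$
satisfies $|\beta|=1$.

\emph{An intersection of submodules.} Let $S'\subset S$ be the subring generated by $\beta$ and the image of $\pi_0T^{hH}$. It contains $\delta$, and it is Noetherian by Lemma \ref{lemma:finite}(3). All its elements have absolute value at most $1$, because $\psi$ takes values in $\Or$.

Fix $0\leq k_0<P$. Let $U$ be the $S'$-submodule of $\pi_{k_0}(E_K^{hH}\wedge F)$ generated by the elements $\omega^b\,\Psi(y)$, for $y\in\pi_{k_0}T^{hH}$ and $0\leq b<A'$. It is finitely generated, again by Lemma \ref{lemma:finite}(3). By Krull's intersection theorem, $\bigcap_j\delta^jU$ is killed by an element $1-\delta s$ with $s\in S'$. This element has absolute value $1$, so it is a unit of $S$. Therefore
$$\bigcap_{j\geq0}\delta^jU=0.$$
The group $\pi_{k_0}(E_n^{hH}\wedge F)$ is finite by Lemma \ref{lemma:finite}(4), and it is a subgroup of $\pi_{k_0}(E_K^{hH}\wedge F)$ by Lemma \ref{lemma:split}. So there is an integer $j_0$, which we can take independent of $k_0$, such that
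\begin{equation}\label{eq:krull}
\delta^{j_0}U\cap\pi_{k_0}(E_n^{hH}\wedge F)=0.
\end{equation}

\emph{The bound.} Let $\theta\in\pi_k$ be detected by $E_n^{hH}\wedge F$. Write $k=iP+k_0$, and $i=A'd+b$ with $0\leq b<A'$. Then $\theta_0=\Delta^{-i}\theta$ is a nonzero element of $\pi_{k_0}(E_n^{hH}\wedge F)$.

Suppose that $|R(\theta)|\geq k+lP$ with $l\geq0$. By Lemma \ref{lemma:lift}, $\theta$ lifts to $(S^{-lP\xi/2})^{h\mu}$. The unit $S^0\rightarrow Q$ is equivariant for the trivial action of $H$ on $S^0$. So the image of $\theta$ in $\pi_k(Q^{t\mu})^{hH}$ comes from $\pi_kT_{lP/2}^{hH}$. It is thus the image of $\tau^l\Delta'^{\,i+l}y$, for some $y\in\pi_{k_0}T^{hH}$. Apply Proposition \ref{pro:map} and map to $E_K^{hH}\wedge F$. We get
$$\theta_0=\delta^l\omega^i\,\Psi(y)=\delta^{\,l-Ad}\,\beta^d\,\omega^b\,\Psi(y).$$
By \eqref{eq:krull}, this forces $l<Ad+j_0$. Since $AdP\leq(c(n,H)-1)k$, we conclude that
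$$|R(\theta)|< k+(Ad+j_0)P\leq c(n,H)\,k+j_0P.\qedhere$$
\end{proof}

\begin{ex}\label{ex:families}
The group $\pi_iE_n^{hH}$ is the limit of the finite groups $\pi_i(E_n^{hH}\wedge F)$, over a tower of generalized Moore spectra. So a nonzero class $y\in\pi_*E_n^{hH}$ is nonzero modulo some $F$, and so are all its multiples by units. Theorem \ref{thm:slope} therefore applies, with a single constant, to every family of stable classes whose images are of the form $\Delta^iy$.

For example, take $p=2$. By \cite{BMQ23}, the classes $\Delta^{8i}\nu^2$ and $\Delta^{8i}\bar\kappa$ of $\pi_*tmf$ lift to the sphere for all $i\geq0$, where $\Delta$ now denotes the discriminant. Both $\nu^2$ and $\bar\kappa$ are detected by $E_2^{h\Z/2}$ \cite{HS20}. Any such lifts satisfy $|R(\theta)|\leq\frac73k+C$. The Bredon--L\"offler conjecture thus holds for all but finitely many members of these two families.
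\end{ex}

\subsection{All the detected classes}

The classes detected by $E_n^{hG}$ need not all be detected modulo one complex of type $n$, since some of them come from lower heights. We now show that finitely many heights, groups and complexes account for all of them.

\begin{pro}\label{pro:reduction}
Let $G$ be a finite $p$-subgroup of $\St_n$. There is a finite set of triples $(r,H,F)$, in which $1\leq r\leq n$, $H$ is a nontrivial subgroup of $G$ that embeds in $\St_r$, and $F$ is a generalized Moore spectrum of type $r$, with the following property. If $k>0$, every class of $\pi_k$ detected by $E_n^{hG}$ is detected by one of the spectra $E_r^{hH}\wedge F$.
\end{pro}

\begin{proof}
Let $A=E_n^{hG}$. By Lemma \ref{lemma:finite}, the $\pi_0A$-modules $\pi_iA$ have only finitely many associated primes altogether. Let $\theta$ be detected by $A$, and let $\q$ be a prime which is minimal over the annihilator of its image. Then $\q$ is one of these associated primes, and it contains $p$ because $\theta$ is torsion. We will attach a triple to $\q$.

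Let $A'$ be the ind-\'etale $A$-algebra for which $\pi_0A'$ is the strict henselization of $\pi_0A$ at $\q$. Let $M\subset\pi_*A'$ be the submodule of $\q$-power torsion elements. It is periodic, and has finite length in each degree. The image of $\theta$ is a nonzero element of $M$.

\emph{The height and the group.} The ring $\pi_0(E_n\wedge_AA')$ is finite over $\pi_0A'$, so it is a finite product of strictly henselian local rings. By Proposition \ref{pro:descent}, we have $(E_n\wedge_AA')^{hG}\cong A'$. As $\pi_0A'$ is local, $G$ permutes the factors transitively. Let $E'$ be one factor and $H$ its stabilizer, so that $A'\cong E'^{hH}$. The group $H$ is not trivial, since $M$ contains $p$-torsion and $\pi_*E'$ does not.

The residue field $\kappa$ of $\pi_0E'$ is purely inseparable over that of $\pi_0A'$. So $H$ acts trivially on $\kappa$, and it acts on the formal group $\Gamma$ of $E'$ over $\kappa$. This action is faithful. Indeed, it is defined over the image of $\pi_0E_n$ in $\kappa$, and there it specializes to the action of $H$ on $\Gamma_n$. Let $r$ be the height of $\Gamma$. Then $H$ embeds in $\St_r$, and by Lemma \ref{lemma:unique} there is an equivariant isomorphism $\Gamma\cong\Gamma_r\otimes\kappa$.

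This isomorphism is an $H$-invariant ring map $\pi_0(E'\wedge E_r)\rightarrow\kappa$. Let $E''$ be the localization of $E'\wedge E_r$ at its kernel. We have equivariant ring maps
$$E'\longrightarrow E''\longleftarrow E_r.$$
The first one is flat, because $E_r$ is Landweber exact. Modulo $I_r=(p,v_1,\dots,v_{r-1})$, the ring $\pi_0(E'\wedge E_r)$ classifies isomorphisms between formal groups of height exactly $r$. By Lazard's theorem it is ind-\'etale over $\pi_0E'/I_r$. As $\pi_0E'/I_r$ is strictly henselian, the map $\pi_0E'/I_r\rightarrow\pi_0E''/I_r$ is an isomorphism. By flatness, $E'\wedge F\rightarrow E''\wedge F$ is then an equivalence for every generalized Moore spectrum $F$ of type $r$. We obtain a map
\begin{equation}\label{eq:compare}
E_r^{hH}\wedge F\longrightarrow E''^{hH}\wedge F\cong A'\wedge F
\end{equation}
of spectra under $S^0$.

\emph{The complex.} Let $y_1,\dots,y_s$ generate $\q$. Suppose that $M$ injects into $\pi_*Z$, for a perfect $A'$-module $Z$. By Krull's theorem, and since $M$ is periodic and of finite length in each degree, $M\cap y_i^N\pi_*Z=0$ for large $N$. Then $M$ injects into $\pi_*(Z/y_i^N)$. Repeating this, we find exponents such that $M$ injects into the homotopy of the Koszul complex
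$$Y=A'/(y_1^{N_1},\dots,y_s^{N_s}).$$
The homotopy of $Y\wedge_{A'}E'$ is killed by a power of $\q$, hence by a power of $I_r$. This complex oriented module is therefore acyclic for $T(0),\dots,T(r-1)$. The same holds for $Y\cong(Y\wedge_{A'}E')_{hH}$. By Lemma \ref{lemma:moore}, the unit of $Y$ factors through a generalized Moore spectrum $F$ of type $r$. So $A'\rightarrow Y$ factors through $A'\wedge F$, and $M$ injects into $\pi_*(A'\wedge F)$.

The triple $(r,H,F)$ depends only on $\q$. The class $\theta$ is detected by $A'\wedge F$, and so by $E_r^{hH}\wedge F$, in view of \eqref{eq:compare}.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite subgroup of $\St_n$. There is a constant $C$ with the following properties, for all $k>0$ and all $\theta\in\pi_k$ detected by $E_n^{hG}$.
\begin{enumerate}
\item If $p=2$ and $G$ does not contain $Q_8$, then $|R(\theta)|\leq 3k+C$.
\item If $p=2$ and $G$ contains $Q_8$, then $|R(\theta)|\leq \frac72k+C$. Moreover $|R(\theta)|\leq 3k+C$ unless $\theta$ is detected by $E_2^{hQ_8}$.
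\item If $p$ is odd, then $|R(\theta)|\leq (p+1)k+C$.
\end{enumerate}
\end{thm}

\begin{proof}
Restriction to a Sylow $p$-subgroup is split injective, so we may assume that $G$ is a $p$-group. Apply Theorem \ref{thm:slope} to the finitely many triples of Proposition \ref{pro:reduction}. It remains to read off the slopes from Definition \ref{de:slope}. If $H$ is cyclic, then $c(r,H)\leq p+1$. If $H=Q_8$, then $c(2,Q_8)=7/2$, and $c(r,Q_8)\leq31/14$ for $r\geq6$. Finally, a class detected by $E_2^{hQ_8}\wedge F$ is detected by $E_2^{hQ_8}$.
\end{proof}

\begin{rk}
At $p=2$, the slope $c(r,H)$ exceeds $7/3$ only when $m=1$. This happens for the theories $E_{2^{j-1}}^{hC_{2^j}}$ and $E_2^{hQ_8}$. Consider the classes detected by $E_n^{hG}$ but by none of the theories in this list whose group is a subgroup of $G$. The same proof shows that they satisfy $|R(\theta)|\leq\frac73k+C$. So the Bredon--L\"offler conjecture holds for all but finitely many of them.
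\end{rk}

\subsection{Morava K-theories with reality}\label{sub:reality}

Let $p=2$. In this subsection $\Z/2$-spectra are genuine and $2$-local, and $\star$ denotes the $RO(\Z/2)$-grading. Recall from \cite{HK01,Ric14} that $K\R(n)$ is a module over Real bordism $M\R$, and that its underlying homotopy is $\Z_{(2)}[v_n^{\pm1}]$. Moreover $K\R(n)$ is equivalent both to $E\Z/2_+\wedge K\R(n)$ and to $F(E\Z/2_+,K\R(n))$.

\begin{cor}\label{cor:kon}
Let $n\geq1$. There is a constant $C$ such that
$$|R(\theta)|\leq \frac{2^{n+1}-1}{2^n-1}\,k+C$$
for all $k>0$ and all $\theta\in\pi_k$ detected by $KO(n)$. If $n\geq2$, the Bredon--L\"offler conjecture holds for all but finitely many of these classes.
\end{cor}

\begin{proof}
A torsion element of $\pi_*KO(n)$ restricts to zero in the underlying homotopy, so it is divisible by $a$. Since $2a=0$ in $M\R_{\star}$, it is killed by $2$. A nonzero torsion element is therefore not divisible by $2$. So $\theta$ is detected by $X^{\Z/2}$, where $X=K\R(n)/2$.

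Regard $E_n$ as a cofree $\Z/2$-spectrum. It is Real Landweber exact \cite{HS20}, and $M\R\wedge M\R$ is free over $M\R$ on the usual generators \cite{HK01}. Hence
$$\pi_{\star}(E_n\wedge X)\cong (E_n)_{2*}MU\otimes_{MU_{2*}}\pi_{\star}X.$$
The ring $(E_n)_{2*}MU$ is flat over $MU_{2*}$, and it is faithfully flat over the $2$-local locus where $v_n$ is invertible. As $v_n$ acts invertibly on $X$, the map $\pi_{\star}X\rightarrow\pi_{\star}(E_n\wedge X)$ is injective. Thus $\theta$ is detected by the $E_n^{h\Z/2}$-module
$$Y=(E_n\wedge X)^{\Z/2}\cong(E_n\wedge X)_{h\Z/2}.$$

The underlying spectrum of $X$ is a mod $2$ Morava K-theory of height $n$, so $Y$ is acyclic for $T(0),\dots,T(n-1)$. By Lemma \ref{lemma:moore}, the unit of $Y$ factors through $E_n^{h\Z/2}\wedge F$ for some $F$ of type $n$, which does not depend on $\theta$. We now apply Theorem \ref{thm:slope} with $H=\Z/2$, for which $m=n$.

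If $n\geq2$, the slope is at most $7/3$. So $|R(\theta)|\leq3k$ for large $k$, and each stem $\pi_k$ is finite.
\end{proof}

\end{document}
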